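# The radiation condition on the half-line: a necessary and sufficient criterion, with sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider stable constant-coefficient linear systems of any order on the half-line, driven by asymptotically periodic boundary data. We give a necessary and sufficient condition for solutions to converge to the periodic state selected by the radiation condition, and we determine the rate of convergence. For the five-parameter equation of Mao, Mantzavinos and Hoefer, we prove their conjecture and find exactly the coefficients for which their periodicity hypothesis can be dropped.

## 1. Known results and what is new

Mao, Mantzavinos and Hoefer [1] study, for $x,t>0$,
$$
(1-A_{-2}\partial_x^2)u_t=iA_0u+A_1u_x+iA_2u_{xx}+A_3u_{xxx},\qquad u(0,t)=g(t)\sim\sum_n a_ne^{in\omega_0t},\tag{1}
$$
with real coefficients and $A_{-2}\ge0\ge A_3$. The dispersion relation is $\omega=P/Q$, where
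$$P=A_3k^3+A_2k^2-A_1k-A_0,\qquad Q=1+A_{-2}k^2.$$
Their main theorem is the Dirichlet-to-Neumann formula
$$
\partial_x^ju(0,t)\sim i^j\sum_n k_0(n)^ja_ne^{in\omega_0t}.\tag{2}
$$
Here $k_0(n)$ is the root of $P+n\omega_0Q$ on the boundary of $\mathcal D^+=\{\operatorname{Im}k>0,\ \operatorname{Im}\omega(k)>0\}$. It satisfies the *radiation condition*
$$
\operatorname{Im}k>0,\qquad\text{or}\qquad k\in\mathbb R\ \text{ and }\ \omega'(k)\ge0.\tag{3}
$$

That theorem covers $A_{-2}=0>A_3$, and $A_3=0<A_{-2}$ with $A_2/(\omega_0A_{-2})\notin\mathbb Z$. It *assumes* that $u$ and all its traces $\partial_x^ju(0,t)$ are asymptotically periodic. The assumption is verified in [1] for the linear KdV and BBM wavemaker problems. For general coefficients, (2) is conjectured there, still under this assumption.

Eventual periodicity is known for the linear KdV, BBM and Schrödinger equations [2–5]. For linear KdV with zero initial data and boundary data of period $t_p$, Bona and Lenells [6] prove $u(x,t+t_p)-u(x,t)=O(t^{-3/2})$. Fokas and van der Weele [7] obtain large-time periodicity and an algebraic formula for the unknown traces for scalar evolution equations, including equations of arbitrary spatial order. The choice among real roots is an issue identified in [7] and taken up in [1]. Recent papers treat further individual models [8, 9]. For self-adjoint problems with interior forcing, the question is the classical limiting amplitude principle [10, 11].

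To my knowledge, the following results are new.

* **Theorem 1** is a necessary and sufficient condition for convergence to the periodic state. It covers systems of any order in $x$ and $t$, with mixed derivatives, dissipation, general boundary operators and nonzero initial data. No periodicity of the solution is assumed, and the data may approach periodicity arbitrarily slowly.
* **Theorem 2** gives rates of convergence in this generality, including at critical frequencies, with matching lower bounds.
* **Theorem 3** proves the conjecture of [1]. It also proves (2) without the periodicity assumption unless $A_3=0$, $A_{-2}>0$ and $A_1\ge0$. In that remaining case the assumption fails for every nonzero periodic wavemaker.

The tools are classical: the Laplace transform and Lopatinskii condition [12, 13], the reading of root splitting in terms of group velocity [14], and the derivation of time decay from threshold singularities [15]. All convergence statements are local in $x$.

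## 2. Statements

### Setting

Write $D=-i\partial_x$, $T=i\partial_t$, $\mathbb C^+=\{\operatorname{Im}z>0\}$ and $\tilde u(z)=\int e^{izt}u(t)\,dt$. Let $\mathcal S$ be the Schwartz space of $[0,\infty)$.

Let $\mathbf F(k,z)$ be an $r\times r$ matrix of complex polynomials. Let $F=\det\mathbf F$ have leading term $c(z)k^d$ in $k$. We assume:

**(H1)** $F(k,z)\ne0$ for $k\in\mathbb R$, $z\in\mathbb C^+$, and $F(\cdot,z)\not\equiv0$ for every $z$.

The first condition says that no plane wave $e^{i(kx-zt)}$ grows in time. By Lemma 1(i) below, the number $N$ of roots of $F(\cdot,z)$ in $\mathbb C^+$ is the same for all $z\in\mathbb C^+$. We suppose $N\ge1$. Call these roots $\kappa_1,\dots,\kappa_N$ *outgoing* and the others *incoming*. Write
$$F=F_+F_-,\qquad F_+(k,z)=\prod_{j=1}^N(k-\kappa_j(z)).$$

For $z\in\mathbb C^+$, let $V(z)$ be the space of $L^2(0,\infty)$ solutions of $\mathbf F(D,z)v=0$. For real $\lambda$, let $V(\lambda)$ be the set of limits of sequences $v_p\in V(\lambda+i\epsilon_p)$ with $\epsilon_p\downarrow0$. The limits are locally uniform on $[0,\infty)$ with all derivatives. We call them *outgoing solutions*.

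Let $\mathbf B(k,z)$ be an $N\times r$ polynomial matrix, and put $B_zv=\mathbf B(D,z)v(0)$. We assume:

**(H2)** $B_z$ is injective on $V(z)$ for at least one $z\in\mathbb C^+$.

The initial-boundary value problem is
$$
\mathbf F(D,T)u=\sum_{p=0}^{p_0}f_p(x)\,T^p\delta(t),\qquad \mathbf B(D,T)u|_{x=0}=g,\qquad u=0\ \text{ for }t<0.\tag{4}
$$
Here $f_p\in\mathcal S^r$, and $g$ is a tempered distribution supported in $t\ge0$. A classical solution with Schwartz initial data, extended by zero, satisfies a problem of this form. For (1) with initial datum $u_0$, we have $F=P-zQ$, $\mathbf B=1$ and $f_0=-iQ(D)u_0$.

A *solution* is an $H^s(0,\infty)^r$-valued distribution in $t$ such that $e^{-\gamma t}u$ is tempered for some $\gamma$. Here $s$ exceeds the orders of the operators. Section 4 shows that (4) has exactly one solution. No compatibility conditions are needed.

Call $g$ *admissible* if it is smooth for large $t$ and, for every $l\ge0$,
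$$
\partial_t^l(g-g_\infty)\to0,\qquad g_\infty=\sum_na_ne^{-i\lambda_nt},\qquad\sum_n|a_n|(1+|\lambda_n|)^l<\infty .
$$
The $\lambda_n$ are distinct real numbers, and the periodic case is $\lambda_n=-n\omega_0$. Some control of derivatives is necessary, as $u_t+u_x=0$ with $g=t^{-1}\sin t^2$ shows.

### The criterion

Consider two conditions.

**(R1)** The outgoing roots are bounded on bounded subsets of $\mathbb C^+$.

**(R2)** For every $z\in\overline{\mathbb C^+}$, the only $v\in V(z)$ with $B_zv=0$ is $v=0$.

Fix a smooth function $\chi$ with $\chi=0$ for $t\le1$ and $\chi=1$ for $t\ge2$.

**Theorem 1.** *Under (H1) and (H2), the following are equivalent.*

*(a) Conditions (R1) and (R2) hold.*

*(b) For zero initial data and every $g=\chi(t)ae^{-i\lambda t}$, with $a\in\mathbb C^N$ and $\lambda\in\mathbb R$, each trace $\partial_x^ju(0,t)$ is bounded for large $t$.*

*(c) For every $z\in\overline{\mathbb C^+}$, the map $B_z:V(z)\to\mathbb C^N$ has a linear inverse $a\mapsto E(\cdot,z)a$. Moreover, let $f_p\in\mathcal S^r$, let $g$ be admissible, and let $X>0$. Then $u$ is smooth for $0\le x\le X$ and large $t$, and for all $j,l\ge0$,*
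$$
\sup_{0\le x\le X}|\partial_x^j\partial_t^l(u-u_\infty)|\to0\quad(t\to\infty),\qquad u_\infty=\sum_nE(x,\lambda_n)a_ne^{-i\lambda_nt}.\tag{5}
$$

Under (R1), $F_+$ extends continuously to real $\lambda$. Outgoing solutions then satisfy $F_+(D,\lambda)v=0$, and for $r=1$ this characterizes them. Lemma 1(iv) shows that the zeros of $F_+(\cdot,\lambda)$ are selected by (3) wherever the dispersion relation is locally a graph. It also gives their multiplicities.

For example, take $r=1$ and prescribe $D^lu(0,t)$ for $0\le l<N$. Then (R1) implies (R2), and (R1) holds whenever $c$ has no real zero. The Dirichlet-to-Neumann map is
$$
D^ju(0,t)=\sum_n\sum_{l<N}\pi_{jl}(\lambda_n)a_{n,l}\,e^{-i\lambda_nt}+o(1),\qquad k^j\equiv\sum_{l<N}\pi_{jl}(\lambda)k^l\pmod{F_+(k,\lambda)}.
$$

### Rates

Assume (R1) and (R2). Let $G(z)$ be the matrix with blocks $D^lE(0,z)$, $0\le l<N$. Near a real point $\sigma$, the roots of $F(\cdot,z)$ and the entries of $G$ have Puiseux expansions.

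Call a root $k(z)$ *marginal* at $\sigma$ if its limit there is real or infinite. Its *exponent* is the leading exponent of $k(z)-k(\sigma)$, or of $1/k(z)$ if the limit is infinite.

Let $\Sigma$ be the finite set of real $\sigma$ at which a marginal root or an entry of $G$ has a non-integer power in its expansion. For $\sigma\in\Sigma$, let $\theta(\sigma)>0$ be the minimum of $1$, the exponents of the marginal roots, and the leading exponent of $G(z)-G(\sigma)$. For $r=1$, $G$ can be omitted from both definitions, so $\Sigma$ and $\theta$ depend only on the equation (see Section 5).

**Theorem 2.** *Assume (R1) and (R2). Let $g$ be admissible, with frequencies $\lambda_n$ having no finite accumulation point. For $\sigma\in\Sigma$ put*
$$
\nu_\sigma=\begin{cases}\theta(\sigma)&\text{if }\sigma=\lambda_n\text{ for some }n\text{ with }a_n\ne0,\\ 1+\theta(\sigma)&\text{otherwise.}\end{cases}
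$$

*(i) Suppose $\partial_t^l(g-g_\infty)=O(t^{-\rho})$ for all $l$, where $\rho>0$. Then the error in (5) is $O(t^{-\nu})$, where $\nu=\min(\rho,\min_{\sigma\in\Sigma}\nu_\sigma)$.*

*(ii) Suppose $\theta(\sigma)<1$. There is a proper subspace $Z\subset\mathbb C^N$ with the following property. For $a\notin Z$, any real $\lambda$, zero initial data and $g=\mathbf 1_{t>0}\,ae^{-i\lambda t}$, some trace of $u-u_\infty$ is not $o(t^{-\nu_\sigma})$.*

Suppose $F=P-zQ$, for any polynomials $P,Q$ with $Q$ free of real zeros. Then $\Sigma$ consists of the real critical values of $\omega=P/Q$ on $\mathbb R\cup\{\infty\}$. Also $\theta(\sigma)=1/m$, where $m\ge2$ is the largest multiplicity of a solution of $\omega=\sigma$ there. So (ii) applies at every $\sigma\in\Sigma$.

For periodic data, the sharp rate for linear KdV and BBM is thus $t^{-3/2}$, dropping to $t^{-1/2}$ when a harmonic is critical. For $u_t+u_{xxx}=0$ the two rates are $t^{-4/3}$ and $t^{-1/3}$. If $\Sigma$ is empty, convergence is faster than any power.

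### The five-parameter equation

We omit two trivial cases, in which $\mathcal D^+$ is empty: $\omega$ constant, and $A_{-2}=A_2=A_3=0<A_1$. Call the coefficients *exceptional* if
$$A_3=0,\qquad A_{-2}>0,\qquad A_1\ge0 .$$
When $A_3=0<A_{-2}$, put $\omega_*=A_2/A_{-2}$.

**Theorem 3.** *Consider (1) with $u_0\in\mathcal S$ and $\omega_0>0$.*

*(i) For every real $\lambda$, except $\lambda=\omega_*$ in the exceptional case, $P-\lambda Q$ has exactly one root $\kappa(\lambda)$ satisfying (3). If $P,Q$ are coprime, it is also the only root on $\partial\mathcal D^+$. Put $k_0(n)=\kappa(-n\omega_0)$.*

*(ii) Suppose the coefficients are not exceptional and $g$ is admissible. Then (5) and Theorem 2 hold with $u_\infty=\sum_na_ne^{i(k_0(n)x+n\omega_0t)}$. In particular, (2) holds with no periodicity assumption on $u$.*

*(iii) Suppose the coefficients are exceptional, $u_0=0$, and $g\not\equiv0$ is continuous and periodic for large $t$. Then some trace $\partial_x^ju(0,t)$ is not bounded as $t\to\infty$.*

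*(iv) (The conjecture of [1].) Suppose only that each $D^ju(0,t)$, $j\ge0$, differs by $o(1)$ from a continuous $2\pi/\omega_0$-periodic function $p_j$. Let $a_n$ be the Fourier coefficients of $p_0$. Then those of $p_j$ are $k_0(n)^ja_n$. In the exceptional case, if $-n\omega_0=\omega_*$, the $n$th coefficient of every $p_j$ is zero, including $a_n$.*

## 3. The roots

We use standard facts about functions algebraic over $\mathbb C(z)$. A nonzero one has finitely many zeros, poles and branch points. It has convergent Puiseux expansions at every point, including $\infty$, and these may be differentiated termwise.

**Lemma 1.** *Assume (H1).*

*(i) The polynomial $c$ has no zero in $\mathbb C^+$. Hence $N$ is constant, and the coefficients of $F_\pm$ are holomorphic and algebraic on $\mathbb C^+$.*

*(ii) There is $\Lambda$ such that every root is holomorphic on $\{z\in\overline{\mathbb C^+}:|z|\ge\Lambda\}$, with $|k^{(p)}(z)|\le C_p|z|^{1-p}$ there. Moreover $|\operatorname{Im}k(z)|\ge C^{-1}|z|^{-2}$ for $\operatorname{Im}z\ge\Lambda+1$.*

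*(iii) Let $k(z)$ be marginal at $\sigma$. Let $\beta(z-\sigma)^\alpha$ be the leading term of $k(z)-k(\sigma)$, or of $-1/k(z)$ if the limit is infinite. Then $\operatorname{Im}\big(\beta(z-\sigma)^\alpha\big)$ is nonzero throughout $\mathbb C^+$ and has the sign of $\operatorname{Im}k$. Also $\alpha\le1$. If $\alpha<1$, some outgoing root has the same limit and exponent.*

*(iv) Let $k_0$ be a real root of $F(\cdot,\lambda)$, with $\lambda$ real and $F_z(k_0,\lambda)\ne0$. Write the curve $F=0$ locally as $z=\omega(k)=\lambda+b(k-k_0)^m+\cdots$, with $b\neq0$. The number of outgoing roots tending to $k_0$ as $z\to\lambda$ is $m/2$ for even $m$, and $(m+\operatorname{sgn}b)/2$ for odd $m$. It is positive exactly when $\omega'(k_0)\ge0$.*

*Proof.* (i) For real $k>0$, the function $k^{-d}F(k,\cdot)$ has no zero in $\mathbb C^+$, and it tends to $c$ as $k\to+\infty$. Hurwitz's theorem shows that $c\ne0$ there. So the roots move continuously on $\mathbb C^+$ and never meet $\mathbb R$. The power sums of the outgoing roots are holomorphic by the argument principle.

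(iii) The root is not a real constant, by (H1), so $\beta$ and $\alpha$ are defined. Taking limits along rays gives the weak sign inequality. The open mapping theorem makes it strict. The image of $\mathbb C^+$ under $\beta(z-\sigma)^\alpha$ is a sector of opening $\pi\alpha$ inside a half-plane, so $\alpha\le1$.

Continuing $k$ around $\sigma$ gives roots with leading coefficients $\beta e^{2\pi ip\alpha}$, $p\in\mathbb Z$. If $\alpha<1$, these coefficients sum to zero over a cycle. Hence both signs of the imaginary part occur.

(ii) If $k\sim\beta z^\alpha$ at infinity with $\alpha>0$, the same sector argument gives $\alpha\le1$. This proves the derivative bounds. The function $|\operatorname{Im}k|$ is positive and harmonic on $\operatorname{Im}z>\Lambda$, so Harnack's inequality gives the lower bound.

(iv) The roots near $k_0$ are $k_0+\zeta(1+o(1))$, where $b\zeta^m=z-\lambda$. By (iii), no such $\zeta$ is real for $z\in\mathbb C^+$, and the outgoing roots are those with $\operatorname{Im}\zeta>0$.

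For even $m$, the symmetry $\zeta\mapsto-\zeta$ gives $m/2$. For odd $m$, the number $b$ must be real, since otherwise $b\zeta^m\in\mathbb C^+$ for some real $\zeta$. Finally, $\zeta^m=\pm i$ has $(m\pm1)/2$ solutions in $\mathbb C^+$. ∎

## 4. The solution formula

Let $\Gamma(z)$ be the companion matrix of $F_+$. Thus $Y=(v,Dv,\dots,D^{N-1}v)$ satisfies $DY=\Gamma Y$ when $F_+(D,z)v=0$. Let $\phi_0,\dots,\phi_{N-1}$ be the first row of $e^{ix\Gamma}$. Putzer's formula for the matrix exponential gives
$$
e^{ix\Gamma}=\sum_{p=1}^Ni^{p-1}\Big(\int_{\substack{y_1+\dots+y_p=x\\ y_j\ge0}}e^{i\sum_j y_j\kappa_j}\,dy_2\cdots dy_p\Big)\prod_{j<p}(\Gamma-\kappa_j).\tag{6}
$$

**Lemma 2.** *For $z\in\mathbb C^+$, the space $V(z)$ has dimension $N$, and $D$ acts on it with characteristic polynomial $F_+$. There is a meromorphic, algebraic matrix $G=(G_l)_{l<N}$ on $\mathbb C^+$ such that $E=\sum_l\phi_lG_l$ inverts $B_z$ on $V(z)$. The poles of $G$ are exactly the points where $B_z$ is not injective.*

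*Proof.* For fixed $z$, the Smith normal form over $\mathbb C[k]$ reduces $\mathbf F$ to a diagonal matrix. The change of unknown is an invertible differential operator. It commutes with $D$ and preserves decaying exponential polynomials. This proves the first statement.

Hence every $v\in V(z)$ has the form $\sum_l\phi_lJ_l$, with $J\in\mathbb C^{rN}$. For any $v$ of this form, $\mathbf F(D,z)v$ is annihilated by $F_+(D,z)$. It therefore vanishes if and only if its derivatives of order less than $N$ vanish at $0$. This is a linear condition $M(z)J=0$. Similarly $B_zv=L(z)J$. The entries of $M$ and $L$ are polynomials in $z$ and the coefficients of $F_+$.

The map $B_z$ is injective, hence bijective, exactly when the stacked matrix $\binom ML$ has rank $rN$. By (H2), some maximal minor is not identically zero. Cramer's rule then gives an algebraic $G$ with $MG=0$ and $LG=I$.

If $B_{z_0}$ is injective, a minor that is nonzero at $z_0$ shows that $G$ is holomorphic there. Conversely, if $G$ is holomorphic at $z_0$, the two identities show that $B_{z_0}$ is onto, hence injective. ∎

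We next invert the incoming factor. For $\operatorname{Im}\ell\le0$, the inverse of $D-\ell$ on $\mathcal S$ is
$$R_\ell f(x)=-i\int_0^\infty e^{-i\ell y}f(x+y)\,dy .$$
Put $S_\ell=(i-\ell)R_\ell$ and $S_\infty=I$. The next lemma explains why incoming roots may escape to infinity without harm.

**Lemma 3.** *For $f\in\mathcal S$, the map $(\ell_1,\dots,\ell_p)\mapsto S_{\ell_1}\cdots S_{\ell_p}f\in\mathcal S$ is $C^\infty$ up to the boundary on $(\{\operatorname{Im}\ell\le0\}\cup\{\infty\})^p$. The coordinate at $\infty$ is $\mu=1/\ell$.*

*Proof.* Since $|e^{-i\ell y}|\le1$, the operators $R_\ell$ are equicontinuous on $\mathcal S$. So are the operators $U_\mu=(1-\mu D)^{-1}=I-DR_\ell$, with $U_0=I$. We have $S_\ell=(1-i\mu)U_\mu$ and
$$R_\ell-R_{\ell'}=(\ell-\ell')R_\ell R_{\ell'},\qquad U_\mu-U_{\mu'}=(\mu-\mu')DU_\mu U_{\mu'} .$$
These identities give continuous derivatives of all orders, namely $p!\,R_\ell^{p+1}$ and $p!\,D^pU_\mu^{p+1}$. Equicontinuity gives joint smoothness of products. ∎

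Put $f(z)=\sum_pf_pz^p$. With products taken over the incoming roots, define
$$
w=\frac1{c(z)}\prod_\ell R_\ell\,f(z)=\frac1{F_-(i,z)}\prod_\ell S_\ell\,f(z).\tag{7}
$$
Then define
$$
v(x)=i\int_0^x\phi_{N-1}(x-y,z)w(y)\,dy,\qquad q=(\operatorname{adj}\mathbf F)(D,z)v,\qquad W=q-E\,B_zq .
$$
We have $F_-(D,z)w=f(z)$ and $F_+(D,z)v=w$. Hence $\mathbf F(D,z)W=f(z)$ and $B_zW=0$.

The function $w$ is holomorphic in $z\in\mathbb C^+$. Indeed, let a monic polynomial $\Pi(k,z)$ be holomorphic in $z$, with all zeros in $\operatorname{Im}k<0$. The product of $R_\ell$ over its zeros is the Fourier multiplier $1/\Pi(k,z)$, applied to any Schwartz extension to $\mathbb R$. This multiplier is holomorphic in $z$.

**Proposition 4.** *Problem (4) has exactly one solution. For large $\operatorname{Im}z$ it is given by*
$$\tilde u=E\tilde g+W.\tag{8}$$

*Proof.* By (6) and Lemma 1(ii), the norms $\|D^j\phi_l\|_{L^1\cap L^2}$ grow polynomially in $|z|$ on a half-plane $\operatorname{Im}z>\gamma$. So do $G$, $\tilde g$ and the seminorms of $w$. Thus (8) is holomorphic and of polynomial growth there, with values in every $H^s$. It is therefore the Laplace transform of a distribution supported in $t\ge0$, which solves (4).

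The transform of the difference of two solutions lies in $V(z)$ and is annihilated by $B_z$. It vanishes by Lemma 2. ∎

A solution $u'\in C^\infty([0,\infty);H^\infty)$ equals $u$ even if no growth bound is assumed. Let $\psi(t)$ be a cutoff equal to $1$ on $[0,\tau]$. Then $u-\psi u'$ solves a problem whose right-hand sides are supported in $t\ge\tau$. Formula (8) still applies, because $\|R_\ell\|_{H^s\to H^s}\le1/|\operatorname{Im}\ell|$. It bounds the transform of $u-\psi u'$ by a polynomial times $e^{-\tau\operatorname{Im}z}$. Hence $u=u'$ for $t<\tau$.

## 5. Kernel estimates

Throughout this section, assume (R1) and (R2). By (R1) and the Puiseux expansions, $F_+$ is continuous on $\overline{\mathbb C^+}$.

We claim that $G$ is continuous there too. By Lemma 2, it has no pole in $\mathbb C^+$. Suppose $G$ were unbounded along a sequence $z_p=\lambda+i\epsilon_p\to\lambda$. Choose $a_p\to0$ with $|G(z_p)a_p|=1$. A subsequence of $E(\cdot,z_p)a_p$ then converges to a nonzero $v\in V(\lambda)$ with $B_\lambda v=0$. This contradicts (R2). So the expansions of $G$ have no negative powers, which proves the claim.

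Passing to the limit in $B_zE=I$ and $v=EB_zv$ shows that $E(\cdot,\lambda)$ inverts $B_\lambda$ on $V(\lambda)$. This is the first assertion of Theorem 1(c).

Fix $X$ and $j$. Let $h(z)$ be an entry of $D^jE(x,z)$ or $D^jW(x,z)$. All bounds below are uniform in $x\in[0,X]$. A *symbol* is a function satisfying $|\beta^{(p)}(\lambda)|\le C_p|\lambda|^{m-p}$ for large $|\lambda|$, for some fixed $m$ and all $p$.

**Lemma 5.** *(i) The function $h$ is holomorphic on $\mathbb C^+$. It is continuous and polynomially bounded on $\overline{\mathbb C^+}$, and smooth on $\mathbb R\setminus\Sigma$.*

*(ii) For $\sigma\in\Sigma$, small real $\mu\ne0$ and $p\ge0$,*
$$\big|\partial_\mu^p\big(h(\sigma+\mu)-h(\sigma)\big)\big|\le C_p|\mu|^{\theta(\sigma)-p}.$$

*(iii) For large real $|\lambda|$, $h$ is a finite sum of integrals, against measures of bounded mass, of functions $\beta(\lambda)e^{i\sum y_p\kappa_p(\lambda)}$. Here $0\le y_p\le X$, and the $\beta$ are symbols with uniform bounds.*

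*Proof.* Fix a real $\sigma$. The non-marginal outgoing and incoming roots are the zeros of monic polynomials $\Pi_+$ and $\Pi_-$. By the argument principle, these are holomorphic in $z$ on a full disc about $\sigma$. The marginal outgoing roots have finite limits, by (R1). Hence $F_+$, $\Gamma$ and the polynomial quotient $F_-$ are holomorphic functions of $z$ and these roots.

By (H1), $F_-(\cdot,\sigma)\not\equiv0$. It is a limit of polynomials with no zero in $\mathbb C^+$, so $F_-(i,\sigma)\ne0$ by Hurwitz's theorem. Formula (7) becomes
$$
w=\frac{\Pi_-(i,z)}{F_-(i,z)}\,\Pi_-(D,z)^{-1}\prod_{\ell\ \mathrm{marginal}}S_\ell\,f(z).\tag{9}
$$

Let $\xi(z)$ list $z$, the entries of $G$, and the marginal roots, with reciprocals for those that tend to $\infty$. By Lemma 3 and (9), $h(z)=\Psi(x,\xi(z))$, where $\Psi$ is smooth up to the boundary. So $h$ is continuous at $\sigma$. If $\sigma\notin\Sigma$, then $\xi$ is holomorphic and $h$ is smooth near $\sigma$.

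If $\sigma\in\Sigma$, each component of $\xi$ satisfies (ii), by the definition of $\theta(\sigma)$. This gives (ii) for $p=0$. For $p\ge1$, a term of the chain rule with $e\ge1$ differentiated factors is $O(|\mu|^{e\theta(\sigma)-p})$. This proves (ii).

At infinity, algebraic functions are symbols. Each incoming root, or its reciprocal, is a symbol of order $0$. By (7) and Lemma 3, $w$ is therefore an $\mathcal S$-valued symbol. Moreover $D^j\phi_l$ is an entry of $\Gamma^je^{ix\Gamma}$, and
$$
D^jv(x)=i\int_0^xD^j\phi_{N-1}(x-y)w(y)\,dy+\sum_{l<j}D^l\phi_{N-1}(0)\,D^{j-1-l}w(x).
$$
Inserting (6) gives (iii). Since $\operatorname{Im}\kappa_p\ge0$, the same formulas give the polynomial bound on $\overline{\mathbb C^+}$. ∎

For $r=1$ we have $G=L^{-1}$, and $L(\sigma)$ is invertible. So $G$ is a holomorphic function of $z$ and the marginal outgoing roots. This justifies omitting $G$ from the definitions of $\Sigma$ and $\theta$ in the scalar case.

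**Lemma 6.** *Let $K$ be the distribution supported in $t\ge0$ with $\tilde K=h$. There is $t_X$, independent of $j$, such that for $t>t_X$,*
$$
K(t)=\sum_{\sigma\in\Sigma}e^{-i\sigma t}b_\sigma(t)+b(t),\qquad|b_\sigma^{(l)}(t)|\le C_lt^{-1-\theta(\sigma)-l}.\tag{10}
$$
*The function $b$ and all its derivatives decay faster than any power.*

*Proof.* By Lemma 5(i), we may divide $h$ by a power of $z+i$ and shift the inversion contour to $\mathbb R$. Thus $K=\frac1{2\pi}\int e^{-i\lambda t}h(\lambda)\,d\lambda$ as a tempered distribution.

Let $\psi$ be a cutoff with small support, equal to $1$ near $0$. Put $h_\sigma(\mu)=\psi(\mu)(h(\sigma+\mu)-h(\sigma))$. Write
$$h=\sum_\sigma h_\sigma(\cdot-\sigma)+h_0+h_\infty,$$
where $h_0\in C_c^\infty$, and $h_\infty$ is $h$ smoothly cut off to large $|\lambda|$. The term $h_0$ contributes a Schwartz function.

The term $h_\sigma$ contributes $e^{-i\sigma t}b_\sigma$, with
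$$b_\sigma^{(l)}(t)=\frac1{2\pi}\int(-i\mu)^lh_\sigma(\mu)e^{-i\mu t}\,d\mu .$$
Split this integral using $\psi(t\mu)$. The inner part is $O(t^{-1-\theta(\sigma)-l})$. In the outer part, integrate by parts $p>l+2$ times. Lemma 5(ii) bounds it by
$$Ct^{-p}\int_{|\mu|\ge 1/(Ct)}|\mu|^{\theta(\sigma)+l-p}\,d\mu=O(t^{-1-\theta(\sigma)-l}).$$

For $h_\infty$, Lemma 5(iii) reduces us to oscillatory integrals $\int\beta e^{i\Phi}d\lambda$, with $\Phi=\sum y_p\kappa_p(\lambda)-\lambda t$. We have $\operatorname{Im}\Phi\ge0$. By Lemma 1(ii), there is $t_X$ such that, for $t>t_X$,
$$|\Phi'|\ge t/2,\qquad|\partial_\lambda^p(1/\Phi')|\le C_pt^{-1}|\lambda|^{-p}.$$
Each integration by parts therefore gains a factor $t^{-1}|\lambda|^{-1}$. It is justified by inserting $\psi(\epsilon\lambda)$ and letting $\epsilon\to0$. Derivatives in $t$ only multiply $\beta$ by powers of $\lambda$. So this contribution is smooth and rapidly decreasing with all derivatives. ∎

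## 6. Proofs of Theorems 1 and 2

### (a) implies (c), and Theorem 2(i)

Let $\theta=\min_\Sigma\theta(\sigma)$. If $\Sigma$ is empty, let $\theta$ be any positive number. By (8),
$$D^ju(x,\cdot)=K*g+K^W,\qquad\tilde K=D^jE,\quad\widetilde{K^W}=D^jW .$$
By Lemma 6, $K^W$ and its derivatives are $O(t^{-1-\theta})$. Also $K=K_0+K_1$, where $K_0$ has compact support and finite order, uniformly in $x$. The function $K_1$ is smooth, with all derivatives $O((1+t)^{-1-\theta})$.

Write $g=g^c+g^\flat+\mathbf 1_{t>0}\,g_\infty$. Here $g^c$ is a compactly supported distribution. The function $g^\flat$ is smooth, supported in $t\ge0$, and equal to $g-g_\infty$ for large $t$.

The term $K*g^c$ is $O(t^{-1-\theta})$ with all derivatives. Next,
$$\partial_t^l(K*g^\flat)=K_0*\partial_t^lg^\flat+K_1*\partial_t^lg^\flat\to0,$$
because $K_1\in L^1$. Under the hypothesis of Theorem 2(i), splitting the convolution at $t/2$ gives the bound $O(t^{-\min(\rho,1+\theta)})$.

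Finally, $K*e^{-i\lambda t}=D^jE(x,\lambda)e^{-i\lambda t}$. So for large $t$,
$$
K*(\mathbf 1_{t>0}\,g_\infty)=D^ju_\infty-\sum_ne^{-i\lambda_nt}\int_t^\infty e^{i\lambda_n\tau}K(\tau)\,d\tau\;a_n.\tag{11}
$$
The series for $u_\infty$ converges with all derivatives, by Lemma 5(i). The last sum is $O(t^{-\theta})$. Its $t$-derivatives only introduce powers of $\lambda_n$ and terms $K^{(p)}(t)$. This proves (c).

For the rate, insert (10) into (11). If $\lambda_n\ne\sigma$, one integration by parts gives
$$\Big|\int_t^\infty e^{i(\lambda_n-\sigma)\tau}b_\sigma(\tau)\,d\tau\Big|\le\frac{C\,t^{-1-\theta(\sigma)}}{|\lambda_n-\sigma|}.$$
The denominators are bounded below, since the $\lambda_n$ do not accumulate. If $\lambda_n=\sigma$, the integral is $O(t^{-\theta(\sigma)})$. This proves Theorem 2(i). ∎

Clearly (c) implies (b).

### (b) implies (a)

Put $E_j(z)=D^jE(0,z)$. For the data in (b), the transform of $D^ju(0,\cdot)$ is
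$$
E_j(z)a\;\frac{i\,\widetilde{\chi'}(z-\lambda)}{z-\lambda},
$$
where $\widetilde{\chi'}$ is entire and $\widetilde{\chi'}(0)=1$.

By (b), the trace is a compactly supported distribution plus a bounded function. Its transform is therefore holomorphic on $\mathbb C^+$, and is $O(1/\epsilon)$ at $z=\lambda+i\epsilon$.

Given $z_0\in\mathbb C^+$, we can choose a real $\lambda$ with $\widetilde{\chi'}(z_0-\lambda)\ne0$. Hence no $E_j$ has a pole in $\mathbb C^+$. By Lemma 2, (R2) holds on $\mathbb C^+$. We also obtain
$$
E_j(\lambda+i\epsilon)=O(1)\quad(\epsilon\downarrow0)\qquad\text{for all }j\ge0\text{ and }\lambda\in\mathbb R.\tag{12}
$$

Let $\kappa$ be an outgoing root at $z=\lambda+i\epsilon$, and let $\eta$ be a unit vector in $\ker\mathbf F(\kappa,z)$. Then $e^{i\kappa x}\eta\in V(z)$, so
$$\kappa^j\eta=E_j(z)\,\mathbf B(\kappa,z)\eta .$$
Take $j$ greater than the degree of $\mathbf B$ in $k$. By (12), $\kappa$ stays bounded as $\epsilon\downarrow0$. Its Puiseux expansion at $\lambda$ thus has no negative powers. This proves (R1).

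Finally, let $v=\lim v_p\in V(\lambda)$, with $v_p\in V(z_p)$ and $B_\lambda v=0$. By (12), $D^jv_p(0)=E_j(z_p)B_{z_p}v_p\to0$ for every $j$. By (R1), $F_+(D,\lambda)v=0$. Hence $v=0$, and (R2) holds at $\lambda$. ∎

### Theorem 2(ii)

Put $\theta=\theta(\sigma)<1$. Call a function $h$ *flat* if $h(\sigma+i\epsilon)-h(\sigma)=o(\epsilon^\theta)$. Let $Z$ be the subspace of those $a$ for which every $E_ja$ is flat.

We first show that $Z\ne\mathbb C^N$. Suppose otherwise. Then $G$ is flat, so $\theta$ is the exponent of a marginal root. By Lemma 1(iii) and (R1), it is the exponent of an outgoing root with a real limit.

By Lemma 1(iii) again, each such root contributes to $\sum_p\kappa_p(\sigma+i\epsilon)$ a term in $\epsilon^\theta$ with strictly positive imaginary part. These terms cannot cancel. The other marginal roots change by $o(\epsilon^\theta)$, and the sum of the non-marginal outgoing roots is holomorphic. So $\sum_p\kappa_p$ is not flat.

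On the other hand, Lemma 2 gives
$$\sum_p\kappa_p=\operatorname{tr}\big(D|_{V(z)}\big)=\operatorname{tr}(B_zDE).$$
This is a linear combination of entries of the $E_j$, with coefficients polynomial in $z$. It is therefore flat, a contradiction.

Now take $a\notin Z$, and choose $j$ with $E_ja$ not flat. The error $e=D^j(u-\mathbf 1_{t>0}\,u_\infty)(0,\cdot)$ satisfies
$$
E_j(z)a=E_j(\lambda)a-i(z-\lambda)\tilde e(z).\tag{13}
$$
If $\lambda=\sigma$ and $e=o(t^{-\theta})$, then $\tilde e(\sigma+i\epsilon)=o(\epsilon^{\theta-1})$. If $\lambda\ne\sigma$ and $e=o(t^{-1-\theta})$, then
$$|\tilde e(\sigma+i\epsilon)-\tilde e(\sigma)|\le C\epsilon+\int_1^\infty o(t^{-1-\theta})\min(1,\epsilon t)\,dt=o(\epsilon^\theta).$$
In either case, (13) makes $E_ja$ flat. This is a contradiction. ∎

## 7. Proof of Theorem 3

Here $F=P-zQ$. Condition (H1) holds because $P$ is real, $Q>0$ on $\mathbb R$, and $\omega$ is not constant.

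To compute $N$, let $z\to+i\infty$.

* If $A_{-2}>0$, two roots tend to $\pm i/\sqrt{A_{-2}}$. If also $A_3<0$, the third is asymptotic to $A_{-2}z/A_3$ and is incoming.
* If $A_{-2}=0$, the roots are asymptotic to those of $A_3k^3=z$, $A_2k^2=z$ or $-A_1k=z$, according to the degree of $P$.

In every case $N=1$. Call the outgoing root $\kappa(z)$. Then $E=e^{i\kappa x}$, so (H2) holds, and (R1) implies (R2).

The coefficient $c(z)$ is constant unless $A_3=0<A_{-2}$. In that case
$$F=A_{-2}(\omega_*-z)k^2-A_1k-A_0-z,$$
and roots can escape only at $\omega_*$. Put $z=\omega_*+i\epsilon$.

If $A_1\ne0$, exactly one root is unbounded. It is asymptotic to $iA_1/(A_{-2}\epsilon)$, so it is outgoing exactly when $A_1>0$. If $A_1=0$, then $A_0+\omega_*\ne0$ because $\omega$ is not constant. Both roots then have size comparable to $\epsilon^{-1/2}$.

So (R1) fails exactly for exceptional coefficients, and then
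$$|\kappa(\omega_*+i\epsilon)|\ge C^{-1}\epsilon^{-1/2}.\tag{14}$$

**(i)** By Lemma 1(iv), a root of $P-\lambda Q$ satisfies (3) exactly when it is a limit of outgoing roots. There is only one outgoing root, and it has a finite limit at the stated $\lambda$.

If $P,Q$ are coprime, then $\omega(\kappa(z))=z$ and $\mathcal D^+=\kappa(\mathbb C^+)$. Thus $\kappa(\lambda)\in\partial\mathcal D^+$. Conversely, let $k_p\in\mathcal D^+$ converge to a root of $P-\lambda Q$. Then $k_p=\kappa(\omega(k_p))\to\kappa(\lambda)$.

**(ii)** This follows from Theorems 1 and 2.

**(iii)** The function $\tilde g$ extends meromorphically to $\mathbb C$ and is not identically zero. So $|\tilde g(\omega_*+i\epsilon)|\ge C^{-1}\epsilon^m$ for some integer $m$. The trace $D^ju(0,\cdot)$ has transform $\kappa^j\tilde g$. For large $j$, (14) shows that this is not $O(1/\epsilon)$ at $\omega_*+i\epsilon$. Hence the trace is not bounded for large $t$.

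**(iv)** Put $g_j=D^ju(0,\cdot)$. By (8), $(D-\kappa)\tilde u=w$. By analytic continuation,
$$
\tilde g_{j+1}=\kappa\,\tilde g_j+D^jw(0,z)\qquad\text{on }\mathbb C^+ .\tag{15}
$$
Take $z=-n\omega_0+i\epsilon$. By hypothesis, $\epsilon\tilde g_j(z)$ tends to the Fourier coefficient $\hat p_j(n)$. By (7), $|D^jw(0,z)|\le C_j/|c(z)|$. If (R1) holds, (9) shows that $w$ is locally bounded, even at a zero of $c$.

So whenever $k_0(n)$ is defined, $\epsilon D^jw(0,z)\to0$. Then (15) gives $\hat p_{j+1}(n)=k_0(n)\hat p_j(n)$.

In the remaining case, the coefficients are exceptional and $z=\omega_*+i\epsilon$. Then $|c(z)|=A_{-2}\epsilon$, so (15) shows that $\kappa\cdot\epsilon\tilde g_j$ is bounded. By (14), $\hat p_j(n)=0$. ∎

## 8. Two examples

**Two pass bands.** In the cases treated in [1], the propagating frequencies form an interval. This can fail for (1) in general. For $u_t-u_{xxt}=10u_x-u_{xxx}$,
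$$\omega'(k)=-\frac{(k^2-2)(k^2-5)}{(1+k^2)^2}.$$
By Theorem 3(i), $\kappa(\lambda)$ is real exactly when $\tfrac52\sqrt5\le|\lambda|\le4\sqrt2$.

**Failure of (R2).** Consider the Dirac system
$$\partial_t\psi_1=-\partial_x\psi_2-i\psi_1,\qquad\partial_t\psi_2=-\partial_x\psi_1+i\psi_2,\qquad\psi_1(0,t)=g(t).$$
Here $\kappa^2=z^2-1$, and $V(z)$ is spanned by $e^{i\kappa x}\big((z+1)/\kappa,\,1\big)$. Thus (R1) holds, but $(0,1)\in V(-1)$ violates (R2).

For zero initial data and $g=\chi(t)e^{it}$, the transform of $\psi_2(0,\cdot)$ has size $\epsilon^{-3/2}$ at $-1+i\epsilon$. So $\psi_2(0,t)$ is unbounded. This appears to conflict with the rapid convergence stated in [9, Theorem 7].

## References

1. Y. Mao, D. Mantzavinos, M. A. Hoefer, *Long-time asymptotics and the radiation condition for linear evolution equations on the half-line with time-periodic boundary conditions*, arXiv:2307.14670.
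2. J. Shen, J. Wu, J.-M. Yuan, *Eventual periodicity for the KdV equation on a half-line*, Physica D 227 (2007).
3. J. L. Bona, J. Wu, *Temporal growth and eventual periodicity for dispersive wave equations in a quarter plane*, Discrete Contin. Dyn. Syst. 23 (2009).
4. J. M.-K. Hong, J. Wu, J.-M. Yuan, *A new solution representation for the BBM equation in a quarter plane and the eventual periodicity*, Nonlinearity 22 (2009).
5. G. M. Dujardin, *Asymptotics of linear initial boundary value problems with periodic boundary data on the half-line and finite intervals*, Proc. R. Soc. A 465 (2009).
6. J. L. Bona, J. Lenells, *The KdV equation on the half-line: time-periodicity and mass transport*, arXiv:1906.05053.
7. A. S. Fokas, M. C. van der Weele, *The unified transform for evolution equations on the half-line with time-periodic boundary conditions*, Stud. Appl. Math. 147 (2021).
8. A. Chatziafratis, S. Kamvissis, A. Miranville, T. Ozawa, *Unified transform method for nonautonomous linear evolution equations: rigorous analysis and qualitative theory*, arXiv:2610.39698.
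9. H. Babaei, J. L. Bona, A. Chatziafratis, *Rigorous analysis for the Dirac system on the quarter-plane*, arXiv:2606.19326.
10. D. M. Èidus, *The principle of limit amplitude*, Russian Math. Surveys 24:3 (1969).
11. S. Wakabayashi, *The principle of limit amplitude for symmetric hyperbolic systems of first order in the half-space*, Publ. RIMS 11 (1975).
12. R. Hersh, *Mixed problems in several variables*, J. Math. Mech. 12 (1963).
13. H.-O. Kreiss, *Initial boundary value problems for hyperbolic systems*, Comm. Pure Appl. Math. 23 (1970).
14. R. L. Higdon, *Initial-boundary value problems for linear hyperbolic systems*, SIAM Review 28 (1986).
15. A. Jensen, T. Kato, *Spectral properties of Schrödinger operators and time-decay of the wave functions*, Duke Math. J. 46 (1979).
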